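# THE PRICE OF ADAPTATION FOR NONPARAMETRIC CONFIDENCE INTERVALS

Claude

*Autonomous unpublished manuscript*

Sharp constants are obtained for adaptive confidence intervals for linear functionals in Gaussian models. The price of adaptation is the factor by which a single interval must exceed, in expected length, the best interval designed for each parameter space separately. Over nested convex spaces the worst case price is shown to be less than 2.5 at the 95% level. It tends to one with the confidence level, and the exact order of the excess is found. Over $k$ pairwise intersecting convex spaces the price grows like $\sqrt{\log k}$, and the constant is determined. A sharp threshold for testing unions of convex sets is also given.

**1. Introduction.** Consider inference on a linear functional $Tf$ in the white noise model

$$dY(t)=f(t)\,dt+n^{-1/2}\,dW(t),\qquad -\tfrac12\le t\le\tfrac12, \tag{1}$$

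or in the sequence model

$$Y(i)=f(i)+n^{-1/2}Z_i,\qquad i\in\mathcal M. \tag{2}$$

Here $W$ is a Brownian motion, the $Z_i$ are independent standard Normal variables and $\mathcal M$ is at most countable. Over one convex parameter space Donoho (1994) showed that fixed length intervals centered at affine estimators are nearly optimal. Low (1997) showed that coverage over a large space can severely limit the performance over a smaller one.

A general adaptation theory is due to Cai and Low (2004), whose notation we follow. Let $\mathcal I_{\alpha,\mathcal F}$ be the set of intervals which cover $Tf$ with probability at least $1-\alpha$ for every $f\in\mathcal F$, where $0<\alpha<\frac12$. Write $L(CI)$ for length, and for $\mathcal H\subseteq\mathcal F$ put

$$L(CI,\mathcal H)=\sup_{f\in\mathcal H}E_fL(CI),\qquad L^*_\alpha(\mathcal H,\mathcal F)=\inf_{CI\in\mathcal I_{\alpha,\mathcal F}}L(CI,\mathcal H).$$

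The *price of adaptation* over a collection $\mathcal C$ of nonempty subsets of $\mathcal F$ is the infimum of those $C>0$ for which a single $CI\in\mathcal I_{\alpha,\mathcal F}$ satisfies

$$L(CI,\mathcal H)\le C\,L^*_\alpha(\mathcal H,\mathcal F)\qquad\text{for all }\mathcal H\in\mathcal C.$$

Two worst case prices are studied. Call a collection a *chain* if it is totally ordered by inclusion. A chain may be infinite.

- $A(\alpha,k)$ is the supremum of the price over all problems in which $\mathcal F$ is convex and $\mathcal C$ is a union of $k$ chains of convex sets. The nested case is $k=1$.
- $B(\alpha,k)$ is the supremum over all problems in which $\mathcal C$ consists of $k$ pairwise intersecting convex sets and $\mathcal F$ is their union.

Let $z_\alpha=\Phi^{-1}(1-\alpha)$. The main results of Cai and Low (2004), their Theorems 2 and 3, are

$$A(\alpha,1)\le\frac{16z_{\alpha/2}}{(1/2-\alpha)z_\alpha}\quad(\alpha\le0.2),\qquad B(\alpha,k)\le\frac{12z_{\alpha/2k}}{(1/2-\alpha)z_\alpha}. \tag{3}$$

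The first bound is 42.4 at $\alpha=0.05$ and tends to 32 as $\alpha\to0$. Both come from comparing lengths with the between class modulus

$$\omega_+(\varepsilon,\mathcal H,\mathcal F)=\sup\{|Tg-Tf|:\|g-f\|\le\varepsilon,\ f\in\mathcal H,\ g\in\mathcal F\}.$$

Their nearly black example shows that $L^*_\alpha$ can exceed this modulus by a factor of order $\sqrt{\log k}$. Since that factor is part of the benchmark, the example gives no lower bound on the price.

Later work has sharpened parts of the theory. Cai, Low and Xia (2013) adapt to individual monotone or convex functions. Armstrong and Kolesár (2018) give exact results for a single target, which is a convex class for one-sided intervals and one function for two-sided intervals. Juditsky and Nemirovski (2018) treat minimax recovery over unions of convex sets in more general experiments. Closest to the present work, Kwon and Kwon (2020) adapt over finitely many convex subsets of a convex space by a refined Bonferroni method. Their constant is smaller than that of Cai and Low for moderate collections, but it grows with the number of spaces.

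In this paper both bounds in (3) are replaced by asymptotically exact values. With $Z$ standard Normal, put

$$\kappa_\alpha=E(z_\alpha+Z)_+,\qquad \lambda_\alpha=\max_{\varepsilon>0}\varepsilon\{\Phi(z_\alpha-\varepsilon)-\alpha\}.$$

We prove that

$$A(\alpha,k)\sim\frac{1-\alpha}{\kappa_\alpha}\sqrt{2\log(k/\alpha)}\qquad\text{whenever }k/\alpha\to\infty, \tag{4}$$

$$B(\alpha,k)\sim\frac{4(1-\alpha)}{\lambda_\alpha}\sqrt{\log k}\qquad\text{as }k\to\infty\text{ with }\alpha\text{ fixed}. \tag{5}$$

In particular $A(\alpha,1)\to1$, so adaptation over nested convex spaces is asymptotically free. We show further that $A(\alpha,1)-1$ is of exact order $\log\log(1/\alpha)/\log(1/\alpha)$, and that $A(0.05,1)<2.5$. All of these results hold for every $n$.

The plan is as follows. Section 2 introduces a two-sided local modulus and the affine estimators associated with it. Section 3 treats chains and Section 4 treats general collections. Section 5 states what remains open.

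**2. Bounds for one parameter space.** Multiplying all parameter spaces by $\sqrt n$ does not change the class of problems considered, so we take $n=1$. Let $H$ be the underlying Hilbert space. For $u\in H$ the linear statistic $Y(u)$ is $N(\langle u,f\rangle,\|u\|^2)$. The functional $T$ need not be continuous. Intervals may be empty or randomized. The lower bounds allow for this, and the upper bounds use randomization only to gain the factor $1-\alpha$ in (4) and (5).

Write $\phi=\Phi'$ and $\bar\Phi=1-\Phi$. Three standard facts are used repeatedly. First,

$$\bar\Phi(r+x)\le e^{-rx}\bar\Phi(r),\qquad r,x\ge0. \tag{6}$$

Second, by the Neyman–Pearson lemma,

$$P_g(G)\le\beta\quad\text{implies}\quad P_f(G)\le\Phi(\|f-g\|-z_\beta), \tag{7}$$

and this bound is increasing and concave in $\beta$. Third, suppose an almost surely finite random variable $V$ changes by at most $\|h\|/r$ when the noise is shifted by any $h\in H$. We then call $V$ $(1/r)$-Lipschitz, and the isoperimetric inequality of Borell (1975) gives

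$$P(|V-\operatorname{median}V|>1)\le2\bar\Phi(r). \tag{8}$$

2.1. *Lower bound on expected length.* In Sections 2 and 3 the space $\mathcal F$ is convex. For $f\in\mathcal F$ and $\varepsilon\ge0$ define

$$D_f(\varepsilon)=\sup\{Tg-Th:\ g,h\in\mathcal F,\ \|g-f\|\le\varepsilon,\ \|h-f\|\le\varepsilon\},$$

and set $D_f(\varepsilon)=0$ for $\varepsilon<0$. On $[0,\infty)$ this function is nonnegative, nondecreasing and concave. It is a two-sided version of the local modulus of Cai, Low and Xia (2013). Put

$$D(r,\mathcal H)=\sup_{f\in\mathcal H}D_f(r),\qquad \Lambda(\mathcal H)=\sup_{f\in\mathcal H}ED_f(z_\alpha+Z),$$

and $\kappa_\alpha(r)=E\min\{(z_\alpha+Z)_+,r\}$. The next bound follows from the argument of Pratt (1961). For a single function it is essentially in Armstrong and Kolesár (2018).

PROPOSITION 1. *For $\mathcal H\subseteq\mathcal F$ and $r>0$,*

$$L^*_\alpha(\mathcal H,\mathcal F)\ge\Lambda(\mathcal H)\ge\frac{\kappa_\alpha(r)}{r}D(r,\mathcal H). \tag{9}$$

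PROOF. Fix $f\in\mathcal H$ and $CI\in\mathcal I_{\alpha,\mathcal F}$. Let $d(t)=\inf\{\|g-f\|:g\in\mathcal F,\ Tg=t\}$. By (7) and Fubini's theorem,

$$E_fL(CI)=\int P_f(t\in CI)\,dt\ge\int P(d(t)\le z_\alpha+Z)\,dt\ge ED_f(z_\alpha+Z).$$

The second inequality in (9) holds because $D_f(\varepsilon)\ge\min(\varepsilon_+,r)D_f(r)/r$. $\square$

2.2. *Affine estimators.* As in Donoho (1994), the estimators come from convex duality. Here the upper and lower estimators are chosen together, so that the sum of their absolute biases is controlled at each $f$.

LEMMA 1. *Let $K\subseteq H^m\times\mathbb R$ be convex and contain the origin, and let $\varepsilon_1,\dots,\varepsilon_m>0$. Suppose that $s\le w<\infty$ whenever $(x,s)\in K$ and $\|x_i\|\le\varepsilon_i$ for all $i$. Then there are $u_i\in H$ such that*

$$s\le w+\sum_i\{\langle u_i,x_i\rangle-\varepsilon_i\|u_i\|\}\qquad\text{for all }(x,s)\in K.$$

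PROOF. The set $K$ does not meet the open convex set $O=\{s>w,\ \|x_i\|<\varepsilon_i\text{ for all }i\}$. Hence some nonzero form $cs-\sum\langle u_i,x_i\rangle$ has a supremum over $K$ no larger than its infimum over $O$. Necessarily $c\ge0$, and the infimum equals $cw-\sum\varepsilon_i\|u_i\|$. Since $K$ contains the origin, $c=0$ would force every $u_i$ to vanish. Now divide by $c$. $\square$

LEMMA 2. *Let $\mathcal H\subseteq\mathcal F$ be nonempty and convex, and let $p_i,\varepsilon_i>0$ for $1\le i\le N$. Suppose that $\sum p_iD_f(\varepsilon_i)\le w<\infty$ for all $f\in\mathcal H$. Then there are affine estimators $\hat T_i^\pm$ with standard deviations $\sigma_i^\pm$ such that*

$$E_g\hat T_i^-\le Tg\le E_g\hat T_i^+\qquad\text{for all }g\in\mathcal F, \tag{10}$$

$$\sum_ip_i\{E_f(\hat T_i^+-\hat T_i^-)+\varepsilon_i(\sigma_i^++\sigma_i^-)\}\le w\qquad\text{for all }f\in\mathcal H. \tag{11}$$

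PROOF. Apply Lemma 1 to the set of points

$$\Big((g_i-f,\ f-h_i)_{i\le N},\ \sum p_i(Tg_i-Th_i)\Big),\qquad f\in\mathcal H,\quad g_i,h_i\in\mathcal F,$$

and write the resulting vectors as $p_iu_i^+$ and $p_iu_i^-$. For all such $f,g_i,h_i$,

$$\sum_ip_i\big[\{Tg_i-\langle u_i^+,g_i\rangle\}-\{Th_i-\langle u_i^-,h_i\rangle\}+\langle u_i^+-u_i^-,f\rangle+\varepsilon_i(\|u_i^+\|+\|u_i^-\|)\big]\le w.$$

Therefore $a_i^+=\sup_{g\in\mathcal F}\{Tg-\langle u_i^+,g\rangle\}$ and $a_i^-=\inf_{g\in\mathcal F}\{Tg-\langle u_i^-,g\rangle\}$ are finite. The estimators $\hat T_i^\pm=a_i^\pm+Y(u_i^\pm)$ satisfy (10) and (11). $\square$

**3. Adaptation over chains of convex parameter spaces.** Let $\mathcal C$ be a union of $k$ chains of convex subsets of $\mathcal F$. We first give an interval with explicit constants, then show that it is optimal to first order, and finally turn to the second order term.

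3.1. *An adaptive confidence interval.* Fix $r\ge1$. Assume that $T$ is not constant on $\mathcal F$ and that $D(r,\mathcal H)<\infty$ for some $\mathcal H\in\mathcal C$. Otherwise a point or the whole line serves as the interval. By convexity, $D_f(r)>0$ for every $f\in\mathcal F$.

Let $\nu$ index the pairs consisting of one of the chains and an integer $l$. Put $w_\nu=e^{l/r^2}$, and let $\mathcal H_\nu$ be the union of those members of the chain with $D(r,\mathcal H)\le w_\nu$. This set is convex. Discard $\nu$ if it is empty. Apply Lemma 2 to $\mathcal H_\nu$ with $N=1$, $p_1=1$ and $\varepsilon_1=r$ to obtain $\hat T_\nu^\pm$, and set

$$X_\nu=\hat T_\nu^+-\hat T_\nu^-+r(\sigma_\nu^++\sigma_\nu^-).$$

By (10) and (11),

$$\sigma_\nu^++\sigma_\nu^-\le w_\nu/r,\qquad E_fX_\nu\le w_\nu\quad\text{for }f\in\mathcal H_\nu. \tag{12}$$

Define $\hat w=\inf_\nu\max(X_\nu,w_\nu)$ and

$$CI^*=\bigcap_{\nu:\,w_\nu\le\hat w}[\hat T_\nu^--r_\nu\sigma_\nu^-,\ \hat T_\nu^++r_\nu\sigma_\nu^+],\qquad r_\nu=r+\frac1r\log\frac{\hat w}{w_\nu}. \tag{13}$$

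An interval which is much longer than its target $w_\nu$ is thus given higher coverage. That idea is taken from Lemma 5 of Cai and Low (2004). Here the widening is only logarithmic, and it is combined with the concentration of $\log\hat w$.

THEOREM 1. *Put*

$$\beta_k(r)=2(1+k+3kr^2)\bar\Phi(r),\qquad c(r)=e^{1/r^2}\Big(1+\frac1{er^2}\Big)\Big(1+\frac1{\sqrt{2\pi}\,r}\Big).$$

*The interval $CI^*$ has coverage at least $1-\beta_k(r)$ over $\mathcal F$, and $L(CI^*,\mathcal H)\le c(r)D(r,\mathcal H)$ for every $\mathcal H\in\mathcal C$. Consequently, if $\beta_k(r)\le\alpha$, then*

$$A(\alpha,k)\le\frac{r\,c(r)}{\kappa_\alpha(r)}. \tag{14}$$

REMARK 1. Let $\alpha=0.05$. Taking $r=3.17$ gives $A(0.05,1)<2.5$, in place of 42.4. Taking $r=5$ gives $A(0.05,1000)<3.5$. For 1000 spaces Kwon and Kwon (2020) bound the expected length by $4.14\,\omega_+(z_{\alpha/2},\mathcal H,\mathcal F)$. Together with the lower bound of Cai and Low (2004), that gives a ratio of about 11.

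PROOF OF THEOREM 1. Consider coverage first, and fix $g\in\mathcal F$. If $g'\in\mathcal F$ and $\|g'-g\|\le r$, then (10) gives

$$E_g\hat T_\nu^--r\sigma_\nu^-\le Tg'\le E_g\hat T_\nu^++r\sigma_\nu^+.$$

Hence $E_gX_\nu\ge D_g(r)>0$. By (12) the variances of the $X_\nu$ with $l\le0$ are summable, so $X_\nu-E_gX_\nu\to0$ almost surely as $l\to-\infty$. It follows that $0<\hat w<\infty$ almost surely.

By (12) each $\log\max(X_\nu,w_\nu)$ is $(1/r)$-Lipschitz, and hence so is $\log\hat w$. If $\bar w$ is a median of $\hat w$ under $P_g$, then (8) yields

$$P_g(\bar w/e\le\hat w\le e\bar w)\ge1-2\bar\Phi(r). \tag{15}$$

Put $y_\nu=\log(e\bar w/w_\nu)$. On the event in (15) only indices with $y_\nu\ge0$ appear in (13), and for these $r_\nu\ge r+(y_\nu-2)_+/r$. By (10) and (6),

$$P_g(Tg\notin CI^*)\le2\bar\Phi(r)+2\bar\Phi(r)\sum_{\nu:\,y_\nu\ge0}e^{-(y_\nu-2)_+}.$$

Along each chain the $y_\nu$ are spaced $r^{-2}$ apart. The function $e^{-(y-2)_+}$ is nonincreasing and has integral 3 over $[0,\infty)$. The sum is therefore at most $k(1+3r^2)$, which proves the coverage statement.

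Now consider length. By (12) the $\nu$th interval in (13) has length at most

$$\max(X_\nu,w_\nu)+r^{-2}w_\nu\log(\hat w/w_\nu)\le\max(X_\nu,w_\nu)+\hat w/(er^2).$$

The values $w_\nu$ have no positive accumulation point, so the infimum defining $\hat w$ may be restricted to $w_\nu\le\hat w$. Hence

$$L(CI^*)\le\{1+1/(er^2)\}\hat w. \tag{16}$$

If $D(r,\mathcal H)<\infty$, choose $\nu$ with $\mathcal H\subseteq\mathcal H_\nu$ and $w_\nu\le e^{1/r^2}D(r,\mathcal H)$. For $f\in\mathcal H$,

$$\hat w\le w_\nu+(X_\nu-E_fX_\nu)_+,\qquad\operatorname{Var}X_\nu\le w_\nu^2/r^2. \tag{17}$$

Taking expectations gives the length bound, and (14) follows from (9). $\square$

3.2. *The optimal constant.* An interval with coverage $1-\beta>1-\alpha$ may be replaced by the empty set with probability $\alpha-\beta$, independently of the data. This *thinning* keeps the coverage at least $1-\alpha$ and multiplies all expected lengths by $1-\alpha+\beta$. After thinning, the constant in Theorem 1 is asymptotically the best possible.

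THEOREM 2. *As $k/\alpha\to\infty$, uniformly over $k\ge1$ and $0<\alpha<\frac12$,*

$$A(\alpha,k)=(1+o(1))\frac{1-\alpha}{\kappa_\alpha}\sqrt{2\log(k/\alpha)}.$$

The lower bound uses a standard truncated second moment calculation; see Ingster and Suslina (2003). Write $e_j$ for coordinate vectors and $Y_j=Y(e_j)$.

LEMMA 3. *Let $b>0$ and $Q=m^{-1}\sum_{j=1}^mP_{be_j}$. For any event $G$, possibly randomized,*

$$Q(G)\le P_0(G)+\bar\Phi(\sqrt b)+\{P_0(G)\,m^{-1}\exp(b^2/2+b^{3/2})\}^{1/2}.$$

PROOF. Let $V$ be the average of the variables $\exp(bY_j-b^2/2)\mathbb 1(Y_j\le b+\sqrt b)$. Then $Q(G)\le\bar\Phi(\sqrt b)+E_0V\mathbb 1_G$. Also $E_0V\le1$ and $\operatorname{Var}_0V\le m^{-1}\exp(b^2/2+b^{3/2})$. Apply the Cauchy–Schwarz inequality to $E_0(V-E_0V)\mathbb 1_G$. $\square$

The lemma will be applied with $\rho\to\infty$ and

$$b=\rho-2\sqrt\rho,\qquad\text{so that}\qquad\exp(b^2/2+b^{3/2})=o(e^{\rho^2/2}). \tag{18}$$

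PROOF OF THEOREM 2. Let $\rho=\sqrt{2\log(k/\alpha)}$ and $r=\rho+1$. Then $c(r)\to1$ and $\beta_k(r)\le10r^2e^{-\rho}\alpha=o(\alpha)$. Moreover

$$\kappa_\alpha-\kappa_\alpha(r)=E\{Z-(r-z_\alpha)\}_+,\qquad\kappa_\alpha\ge\max\{z_\alpha,\phi(0)\}.$$

Since $r\ge z_\alpha$ and $\max(z_\alpha,r-z_\alpha)\to\infty$, we have $\kappa_\alpha(r)\sim\kappa_\alpha$. The upper bound follows from Theorem 1, (9) and thinning.

For the lower bound take $b$ from (18), put $\gamma=\alpha/b^2$ and let

$$\mathcal F=\{(y,\gamma t)\in\mathbb R^k\times\mathbb R:\ \max_jy_j\le t\le b\},\qquad T(y,\gamma t)=t.$$

Let $\mathcal C$ consist of the $k$ singletons $\{f_j\}$, where $f_j=(be_j,\gamma b)$. The interval $[Y_j-z_\alpha,b]$ belongs to $\mathcal I_{\alpha,\mathcal F}$ and has expected length $\kappa_\alpha$ at $f_j$. Thus $L^*_\alpha(\{f_j\},\mathcal F)\le\kappa_\alpha$.

Now let $CI\in\mathcal I_{\alpha,\mathcal F}$ and $0\le t\le b$. The point $(0,\gamma t)$ is in $\mathcal F$, and its law is within total variation distance $\alpha/b$ of the law of $(0,\gamma b)$. So $P_{(0,\gamma b)}(t\notin CI)\le\alpha(1+1/b)$. Lemma 3, with the last coordinate regarded as randomization, gives

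$$k^{-1}\sum_jP_{f_j}(t\notin CI)\le\alpha+o(1)$$

uniformly in $t$. Integration over $t$ yields $\max_jE_{f_j}L(CI)\ge(1-\alpha-o(1))b$. $\square$

3.3. *The second order term in the nested case.* Theorem 2 shows that $A(\alpha,1)\to1$. The next result gives the rate.

THEOREM 3. *As $\alpha\to0$,*

$$1+(2-o(1))\frac{\log z_\alpha}{z_\alpha^2}\le A(\alpha,1)\le1+\Big(\frac52+o(1)\Big)\frac{\log z_\alpha}{z_\alpha^2}.$$

In this subsection $z=z_\alpha$ and $b=\log z$, and all error terms depend on $\alpha$ alone. At this accuracy the intervals have to be compared with $\Lambda$ rather than $D$. We begin with one parameter space.

PROPOSITION 2. *For every nonempty convex $\mathcal H\subseteq\mathcal F$ there is an interval $J$ whose noncoverage probability over $\mathcal F$ is $O(\alpha/(z^2\log^2z))$ and which satisfies*

$$L(J,\mathcal H)\le\Big\{1+\Big(\frac52+o(1)\Big)\frac{\log z}{z^2}\Big\}\Lambda(\mathcal H).$$

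PROOF. Assume $\Lambda(\mathcal H)<\infty$. Divide $[-b,b]$ into $\lceil2b\sqrt z\rceil$ cells of equal length $h\le z^{-1/2}$, and add the two unbounded cells. There are $N=O(\sqrt z\log z)$ cells in all. Let $p_i$ be the probability that $Z$ lies in the $i$th cell, and let $\zeta_i$ be its conditional mean there. For large $z$ we have $|\zeta_i|\le b+1$ and $p_i\ge e^{-b^2}$. Set

$$z^*=z+z^{-1}\log(z^{5/2}\log^3z),\qquad\varepsilon_i=z^*+\zeta_i,\qquad w=\sup_{f\in\mathcal H}\sum_ip_iD_f(\varepsilon_i).$$

We first bound $w$. Fix $f\in\mathcal H$, and let $D'$ be the right derivative of $D=D_f$. If the $i$th cell is $[s,s+h]$, then $p_i\le h$ and, by concavity,

$$D(z+\zeta_i)\le E\{D(z+Z)\mid s\le Z\le s+h\}+h\{D'(z+s)-D'(z+s+h)\}.$$

Weighted by $p_i$, the error terms sum to at most $h^2D'(z-b)\le D(z)/\{z(z-b)\}$. The unbounded cells contribute at most $4\bar\Phi(b)D(z)$. Since $D(z)\le2ED(z+Z)$,

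$$\sum_ip_iD(z+\zeta_i)\le\{1+O(z^{-2})\}ED(z+Z).$$

Concavity also gives $D(\varepsilon_i)\le\{1+(z^*-z)/(z-b-1)\}D(z+\zeta_i)$. Therefore

$$w\le\Big\{1+\Big(\frac52+o(1)\Big)\frac{\log z}{z^2}\Big\}\Lambda(\mathcal H). \tag{19}$$

Take the estimators of Lemma 2, and let $J=[\hat L,\hat U]$ with

$$\hat L=\max_i(\hat T_i^--z^*\sigma_i^-),\qquad\hat U=\min_i(\hat T_i^++z^*\sigma_i^+).$$

By (10) and (6) the noncoverage probability is at most $2N\bar\Phi(z^*)=O(\alpha/(z^2\log^2z))$.

For the length we use the Sudakov–Fernique inequality [Adler and Taylor (2007), Theorem 2.2.3]. It states that if Gaussian vectors $V$ and $V'$ have equal means and $\operatorname{Var}(V_i-V_j)\ge\operatorname{Var}(V_i'-V_j')$ for all $i,j$, then $E\min V_i\le E\min V_i'$. Since $\operatorname{Var}(\hat T_i^+-\hat T_j^+)\ge(\sigma_i^+-\sigma_j^+)^2$,

$$E_f\hat U\le E\min_i\{E_f\hat T_i^++(z^*+Z)\sigma_i^+\}\le\sum_ip_i(E_f\hat T_i^++\varepsilon_i\sigma_i^+).$$

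In the last step the minimum is bounded by the term whose cell contains $Z$. The symmetric bound holds for $\hat L$, so (11) gives $E_f(\hat U-\hat L)\le w$ for $f\in\mathcal H$. Finally, by (10) and (11),

$$E_f(\hat L-\hat U)_+\le\sum_i(\sigma_i^++\sigma_i^-)E(Z-z^*)_+\le e^{b^2}\phi(z^*)w=o(z^{-2})w.$$

The proposition now follows from (19). $\square$

REMARK 2. Concavity gives $|D_f(z+Z)-D_f(z)|\le|Z|D_f(z)/z$. Propositions 1 and 2 therefore identify the benchmark itself: $L^*_\alpha(\mathcal H,\mathcal F)=(1+o(1))D(z_\alpha,\mathcal H)$ as $\alpha\to0$, uniformly over convex $\mathcal H\subseteq\mathcal F$.

PROOF OF THEOREM 3. *Upper bound.* Let $CI^*$ and $\hat w$ be as in Section 3.1, with $k=1$ and $r=2z$. For integer $l$ put $s_l=e^{l/z^2}$. Let $J_l$ be the interval of Proposition 2 for the union of those members of the chain with $\Lambda(\mathcal H)\le s_l$. If there are none, put $J_l=\mathbb R$. Define

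$$CI=CI^*\cap\bigcap\{J_l:\ z^{-2}\le s_l/\hat w\le z^2\}.$$

On the event in (15) the indices used lie in a nonrandom set of size $O(z^2\log z)$. The noncoverage probability is thus at most $\beta_1(2z)+2\bar\Phi(2z)+O(\alpha/\log z)$, which is less than $\alpha$ for small $\alpha$.

Given $\mathcal H\in\mathcal C$ with $\Lambda(\mathcal H)<\infty$, choose $l$ with $\Lambda(\mathcal H)\le s_l\le e^{1/z^2}\Lambda(\mathcal H)$. Either $J_l$ is used, or $\hat w<s_l/z^2$, or $\hat w>z^2s_l$. Since $L(CI^*)\le2\hat w$ by (16), in every case

$$L(CI)\le L(J_l)+2z^{-2}s_l+2z^{-2}\hat w^2/s_l.$$

By (9), $D(2z,\mathcal H)\le4\Lambda(\mathcal H)$, so (17) gives $E_f\hat w^2=O(s_l^2)$ for $f\in\mathcal H$. The upper bound follows from Propositions 1 and 2.

*Lower bound.* Put $N=\lfloor z^2/b^4\rfloor$, $\theta=b/z$, $\delta=\theta\sqrt N\le1/b$ and $c=\sqrt{1-\delta^2}$. In $\mathbb R^{N+1}$ define

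$$v_j=ce_0+\theta\sum_{i=1}^je_i-\theta\sum_{i=j+1}^Ne_i\quad(1\le j\le N),\qquad q=\theta\sum_{i=1}^Ne_i.$$

Then $\langle v_i,v_j\rangle=1-2\theta^2|i-j|$, $\|q\|=\delta$ and $\langle q,v_j\rangle=2j\theta^2-\delta^2$. Write $(y;t)$ for the point $(y,z^{-3}t)$ of $\mathbb R^{N+2}$, and let

$$\mathcal F=\{(y;t):\ \langle q,y\rangle-z(1+\delta^2)\le t\le\min_j\langle v_j,y\rangle\},\qquad T(y;t)=t.$$

The points $f_j=(-zv_j;-z)$ belong to $\mathcal F$. Let $\mathcal F_j$ be the convex hull of $f_1,\dots,f_j$, and put $a_j=2zj\theta^2\le2z\delta^2$.

The interval

$$[Y(q)-z(1+\delta^2)-\delta z_{\alpha/2},\ Y(v_j)+z_{\alpha/2}]$$

belongs to $\mathcal I_{\alpha,\mathcal F}$. The difference of its endpoints has standard deviation at most 2. Its mean is $a_j+(1+\delta)z_{\alpha/2}$ at each $f_i$ with $i\le j$, and hence throughout $\mathcal F_j$. Since $z_{\alpha/2}\le z+1/z$ by (6),

$$L^*_\alpha(\mathcal F_j,\mathcal F)\le a_j+(1+\delta)z+O(1/z). \tag{20}$$

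Now let $CI\in\mathcal I_{\alpha,\mathcal F}$. We bound $\int P_{f_j}(t\in CI)\,dt$ from below on four adjacent ranges of $t$. On the first three, apply (7) with the following points of $\mathcal F$. Their last coordinate adds $O(z^{-2})$ to the distances shown, which costs $O(1/z)$ in the integral.

| Point of $\mathcal F$ | Range | Distance to $f_j$ | Contribution |
|---|---|---|---|
| $(-zv_j-\varepsilon q/\delta;\ -z-a_j-\delta\varepsilon)$ | $0\le\varepsilon\le2z$ | $\varepsilon$ | $\delta z$ |
| $(-zv_j;\ t)$ | $-z-a_j\le t\le-z$ | $0$ | $(1-\alpha)a_j$ |
| $(tv_j;\ t)$ | $-z\le t\le-b$ | $z+t$ | $z-b-o(1/z)$ |

On the fourth range, $|t|\le b$, use $g_t=(te_0/c;t)\in\mathcal F$. Apart from the last coordinate its squared distance to every $f_j$ is $(z+t)^2+t^2\delta^2/c^2$. Hence $\|g_t-f_j\|\le z+t+3/z$ for large $z$.

Let $G_j$ be the event that $Y_i<0$ for $1\le i\le j$ and $Y_i>0$ for $j<i\le N$. Then $P_{f_j}(G_j^c)\le N\bar\Phi(b)=o(z^{-2})$. The events $G_j$ are disjoint, so the numbers $P_{g_t}(\{t\notin CI\}\cap G_j)$ have average at most $\alpha/N$. By (7) and its concavity,

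$$\frac1N\sum_jP_{f_j}(t\in CI)\ge\Phi(\Delta-t)-o(z^{-2}),\qquad\Delta=z_{\alpha/N}-z-\frac3z.$$

Since $\phi(x)/\bar\Phi(x)\sim x$, we have $\Delta\sim z^{-1}\log N\sim2z^{-1}\log z$. The integral of $\Phi(\Delta-t)$ over $[-b,b]$ is $b+(1-o(1))\Delta$. Let $\bar a$ be the average of the $a_j$. Adding the four ranges gives

$$\frac1N\sum_jE_{f_j}L(CI)\ge\bar a+(1+\delta)z+(2-o(1))\frac{\log z}{z}.$$

Divide by the average of (20), and note that $\bar a+\delta z=o(z)$. $\square$

**4. Adaptation over a union of convex parameter spaces.** Now let $\mathcal F_1,\dots,\mathcal F_k$ be pairwise intersecting convex sets, and let $\mathcal F$ be their union, which need not be convex.

THEOREM 4. *For fixed $0<\alpha<\frac12$, as $k\to\infty$,*

$$B(\alpha,k)=(1+o(1))\frac{4(1-\alpha)}{\lambda_\alpha}\sqrt{\log k}.$$

At $\alpha=0.05$ the coefficient of $\sqrt{\log k}$ is 4.96, while (3) gives 22.9. The proof occupies the rest of this section.

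4.1. *Testing unions of convex sets.* Consider testing a union of $k$ convex sets against a union of $m$ convex sets at distance $R$. Goldenshluger, Juditsky and Nemirovski (2015) aggregate pairwise tests, and their result gives the error bound $\sqrt{km}\,e^{-R^2/8}$. This is small only if $R>2\sqrt{\log km}$. The true threshold is smaller by a factor $\sqrt2$, and the improvement is needed for Theorem 4.

PROPOSITION 3. *Let $\mathcal A_1,\dots,\mathcal A_{k+m}$ be convex subsets of $H$ such that $\bigcup_{i\le k}\mathcal A_i$ and $\bigcup_{i>k}\mathcal A_i$ are at distance at least $R$. Suppose that $0<\eta<1$, $x>0$ and*

$$\eta^2R^2>2\log(km)+\frac{2x}{1-\eta}. \tag{21}$$

*Then there is a nonrandomized test between the two unions with all error probabilities at most $13e^{-x}$.*

The proof reveals the data gradually, as in the stochastic localization of Eldan (2013), and compares two draws from the posterior.

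PROOF. The laws $P_f$ are mutually absolutely continuous. For dominated families the minimax sum of error probabilities equals the supremum of $\int\min(dQ_0,dQ_1)$ over finite mixtures $Q_0$ and $Q_1$ of the two hypotheses. This is a theorem of Le Cam; see Kraft (1955). Rounding a randomized test at $\frac12$ at most doubles its errors. It therefore suffices to show that $\int\min(dQ_0,dQ_1)\le6e^{-x}$ for any such mixtures.

Draw $f$ from the average of the two mixing distributions, and let $I$ be the least index with $f\in\mathcal A_I$. Only indices of positive probability are considered below. By sufficiency we may work in the finite dimensional span of the support and observe $Y_s=sf+W_s$ for $0\le s\le1$, where $W$ is a standard Brownian motion. Define

$$\mu(s)=E(f\mid Y_s),\qquad\mu_i(s)=E(f\mid Y_s,\ I=i),\qquad a_i=\mu_i-\mu.$$

These processes are bounded, and $\mu_i(s)\in\mathcal A_i$ by convexity. With $|a|^2=\int_0^1\|a(s)\|^2ds$ it follows that

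$$|a_i-a_j|\ge R\qquad\text{whenever }i\le k<j. \tag{22}$$

By the innovation theorem [Liptser and Shiryaev (2001), Chapter 7], $\tilde W_s=Y_s-\int_0^s\mu$ is a Brownian motion in the filtration of $Y$. Likewise $\tilde W_s-\int_0^sa_i$ is a Brownian motion given $I=i$. The laws of $Y$ involved are equivalent, so $S_i=\int_0^1\langle a_i,d\tilde W\rangle$ has a common version under all of them. For any Brownian motion $W$ and bounded adapted $a$, the exponential martingale gives

$$P\Big(\int_0^1\langle a,dW\rangle>\tfrac12|a|^2+y\Big)\le e^{-y}. \tag{23}$$

Apply (23) given $I=i$, with $a=-2(1-\eta)a_i$. With probability at least $1-e^{-x}$,

$$S_I\ge\eta|a_I|^2-\frac{x}{2(1-\eta)}. \tag{24}$$

Let $I'$ be a copy of $I$ which is conditionally independent of $I$ given the path $Y$. Since $(Y,I')$ has the law of $(Y,I)$, (24) holds for $I'$ with the same probability. Next apply (23) unconditionally, with $a=\eta(a_i+a_j)$. With probability at least $1-e^{-x}$,

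$$\eta(S_i+S_j)\le\tfrac12\eta^2|a_i+a_j|^2+\log(km)+x\qquad\text{for all }i\le k<j. \tag{25}$$

Suppose that these three events occur and that $I$ and $I'$ belong to different hypotheses. Inserting (24) into (25) and using the parallelogram law gives

$$\tfrac12\eta^2|a_I-a_{I'}|^2\le\log(km)+\frac x{1-\eta},$$

which contradicts (21) and (22). Hence $I$ and $I'$ belong to different hypotheses with probability at most $3e^{-x}$. If $\pi$ is the posterior probability of the first hypothesis, this probability equals

$$2E\pi(1-\pi)\ge E\min(\pi,1-\pi)=\tfrac12\int\min(dQ_0,dQ_1).\qquad\square$$

REMARK 3. The threshold $\sqrt{2\log km}$ cannot be lowered as $k,m\to\infty$. Take $k$ points and $m$ points on distinct coordinate axes, with norms given by (18) for $\rho=\sqrt{2\log k}$ and $\rho=\sqrt{2\log m}$, respectively. By Lemma 3 both uniform mixtures approach $P_0$ in total variation.

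4.2. *An adaptive confidence interval.* Let $k$ be large. Put $x=\sqrt{\log k}$, $\eta=1-x^{-1/2}$ and

$$R=1+\eta^{-1}\{4\log k+2x^{3/2}\}^{1/2}\sim2\sqrt{\log k},$$

so that (21) holds with $m=k$. Set $\xi_j=\omega_+(R,\mathcal F_j,\mathcal F)$.

PROPOSITION 4. *There is an interval $CI$ with coverage $1-o(1)$ over $\mathcal F$ such that $L(CI,\mathcal F_j)\le(2+o(1))\xi_j$ for all $j$. The $o(1)$ terms depend only on $k$.*

PROOF. Below $j$ runs over the indices with $\xi_j<\infty$, and we may assume that there is at least one. A preliminary interval is built first, and it is then shortened by testing.

The set $K_{ij}=\{(g-f,Tg-Tf):g\in\mathcal F_i,\ f\in\mathcal F_j\}$ is convex and contains the origin. Lemma 1 gives $u$ with

$$Tg-Tf\le\xi_j+\langle u,g-f\rangle-R\|u\|\qquad(g\in\mathcal F_i,\ f\in\mathcal F_j).$$

In particular $\|u\|\le\xi_j/R$. The estimator $\hat T_{ij}^+=Y(u)+\sup_{g\in\mathcal F_i}\{Tg-\langle u,g\rangle\}$ has bias at least 0 on $\mathcal F_i$ and at most $\xi_j$ on $\mathcal F_j$. The same argument for $-T$ gives $\hat T_{ij}^-$, with bias at most 0 on $\mathcal F_i$ and at least $-\xi_j$ on $\mathcal F_j$. These are versions of the estimators used by Cai and Low (2004). If some $\xi_j=0$, these bounds show that $T$ is constant on $\mathcal F$, so assume that all $\xi_j>0$. Define

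$$J_j=\Big[\min_i\hat T_{ij}^--\xi_j,\ \max_i\hat T_{ij}^++\xi_j\Big],\qquad CI^0=\bigcap_jJ_j,\qquad\hat w=\min_j\max\{L(J_j),\xi_j\}.$$

Let $\zeta$ be the largest absolute standardized deviation of any of these estimators from its mean, with constant estimators contributing 0. There are at most $2k^2$ estimators, so $P(\zeta>R)=o(1)$ and $E\zeta^2=O(R^2)$. For any $f\in\mathcal F$, the event $\zeta\le R$ implies $Tf\in CI^0$. For $f\in\mathcal F_j$,

$$L(CI^0)\le\hat w\le(4+2\zeta/R)\xi_j. \tag{26}$$

Moreover $\log\hat w$ is $(2/R)$-Lipschitz. By (8), $\hat w$ is within a factor $e$ of its median with probability $1-o(1)$.

The second step tests values of the functional, a device used by Donoho and Liu (1991) and Juditsky and Nemirovski (2018). For each $t$ the sets

$$\bigcup_i\{g\in\mathcal F_i:Tg\ge t\}\qquad\text{and}\qquad\bigcup_j\{f\in\mathcal F_j:Tf<t-\xi_j\}$$

are at distance at least $R$, by the definition of $\xi_j$. Let $\psi_t^+$ be the test of Proposition 3, equal to 1 when it chooses the second set. If either set is empty, use a constant test. Define $\psi_t^-$ in the same way for $Tg\le t$ against $Tf>t+\xi_j$.

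Let $h$ be the integer power of 2 with $\hat w/(2R)<h\le\hat w/R$. Form $CI$ from $CI^0$ as follows. For each $t\in h\mathbb Z\cap CI^0$, delete $(t,\infty)$ if $\psi_t^+=1$ and delete $(-\infty,t)$ if $\psi_t^-=1$.

Fix $f\in\mathcal F$. Suppose that $\zeta\le R$ and that $\hat w$ is within a factor $e$ of its median. Then $h$ has at most four possible values, and every $t$ used satisfies $|t-Tf|\le2Rh$. So all points used lie in a nonrandom set of size $O(R)$. Let $\Omega$ be the event that these two conditions hold and that no test at a point of this set errs. Since $Re^{-x}\to0$, we have $P_f(\Omega)=1-o(1)$.

On $\Omega$ the value $Tf$ is never deleted, which proves coverage. Suppose also that $f\in\mathcal F_j$. The first grid point $t$ above $Tf+\xi_j$ either lies to the right of $CI^0$ or has $\psi_t^+=1$, and similarly on the left. By (26), $h\le6\xi_j/R$. Hence on $\Omega$,

$$CI\subseteq[Tf-(1+6/R)\xi_j,\ Tf+(1+6/R)\xi_j]. \tag{27}$$

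By (26) and the Cauchy–Schwarz inequality, the complement of $\Omega$ contributes $o(\xi_j)$ to the expected length. $\square$

PROOF OF THE UPPER BOUND IN THEOREM 4. Let $f\in\mathcal F_j$ and $g\in\mathcal F$ with $\|f-g\|\le\varepsilon$. By (7), any member of $\mathcal I_{\alpha,\mathcal F}$ contains both $Tf$ and $Tg$ with $P_f$-probability at least $\Phi(z_\alpha-\varepsilon)-\alpha$. This gives inequality (8) of Cai and Low (2004),

$$L^*_\alpha(\mathcal F_j,\mathcal F)\ge\{\Phi(z_\alpha-\varepsilon)-\alpha\}\,\omega_+(\varepsilon,\mathcal F_j,\mathcal F),\qquad0<\varepsilon<2z_\alpha.$$

Each $K_{ij}$ is convex and contains the origin, so $\omega_+(\varepsilon,\mathcal F_j,\mathcal F)\ge\varepsilon\xi_j/R$ for $\varepsilon\le R$. Thus $L^*_\alpha(\mathcal F_j,\mathcal F)\ge\lambda_\alpha\xi_j/R$ once $R\ge2z_\alpha$. Thinning the interval of Proposition 4 now gives $B(\alpha,k)\le(2+o(1))(1-\alpha)R/\lambda_\alpha$. $\square$

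4.3. *A least favorable collection.* In the following example the spaces meet only at remote points. The intersections then have little effect on an interval designed for one space.

PROOF OF THE LOWER BOUND IN THEOREM 4. Fix an integer $q\ge1$, and take $b$ from (18) with $\rho=\sqrt{2\log k}$. Choose $\tau_1,\dots,\tau_k$ in the grid $\{-1,-1+1/q,\dots,1\}$ so that each value occurs at least $\lfloor k/(2q+1)\rfloor$ times. Let $p$ denote a vector indexed by the two-element subsets $e$ of $\{1,\dots,k\}$. For a large number $M$ define

$$\mathcal F_j=\{(sbe_j,Mp):\ s\ge0,\ p\ge0,\ s+\|p\|_1=1,\ p_e=0\text{ if }j\notin e\},$$

and let $T(y,Mp)=b^{-1}\sum\tau_iy_i$. These sets are convex, and $\mathcal F_i$ meets $\mathcal F_j$ at the point with $p_{\{i,j\}}=1$. On $\mathcal F_j$ the functional equals $s\tau_j$.

Let $Q_\tau$ be the uniform mixture of the laws of $(be_j,0)$ over those $j$ with $\tau_j=\tau$. By Lemma 3 each $Q_\tau$ is within $o(1)$ of $P_0$ in total variation. Hence, under $Q_0$, any $CI\in\mathcal I_{\alpha,\mathcal F}$ contains each grid value with probability at least $1-\alpha-o(1)$. An interval containing $l$ grid values has length at least $(l-1)/q$. Therefore, uniformly in $M$,

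$$\max_{j:\,\tau_j=0}L(CI,\mathcal F_j)\ge2(1-\alpha)-1/q-o(1). \tag{28}$$

It remains to show that, for each large $k$ and each $j$ with $\tau_j=0$,

$$\limsup_{M\to\infty}L^*_\alpha(\mathcal F_j,\mathcal F)\le\frac{\lambda_\alpha}{\sqrt2\,b}. \tag{29}$$

Since $\sqrt2\,b\sim2\sqrt{\log k}$ and $q$ is arbitrary, (28) and (29) give the theorem.

Take $k$ so large that $2\bar\Phi(b/2)<\min\{\alpha,\lambda_\alpha/(\sqrt2b)\}$, and let $0<\delta<\alpha/2$. Let $\hat p$ be the second block of the observation divided by $M$. For large $M$ we have $\|\hat p-p\|_1\le\delta$ with probability at least $1-\delta$. Put

$$\hat s=1-\|\hat p\|_1,\qquad S=\Big\{i:\sum_{e\not\ni i}|\hat p_e|\le\delta\Big\},\qquad\hat d=\hat sb/\sqrt2,\qquad z'=z_{\alpha-\delta}+\delta b.$$

Report the following interval, intersected with $[-1,1]$.

*Case* 1. If $j\notin S$, report $[-1,1]$. If $S=\{j\}$, report $\{0\}$.

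*Case* 2. If $j\in S$ and $|S|\ge3$, report $\{0\}$ when $Y_j>b/2$, and $[-1,1]$ otherwise.

*Case* 3. If $S=\{i,j\}$ with $i\ne j$, let $X=(Y_i-Y_j)/\sqrt2$. Retain $\{0\}$ if $X\le z'-\hat d$, and retain $[\hat s\tau_i-\delta,\hat s\tau_i+\delta]$ if $X\ge\hat d-z'$. Report the convex hull of what is retained.

Condition on a value of $\hat p$ with $\|\hat p-p\|_1\le\delta$. This does not affect the first block. Then $|\hat s-s|\le\delta$, and $S$ contains every $i$ with $f\in\mathcal F_i$. No error occurs in Case 1. In Case 2 an error requires $Tf\ne0$, so that $EY_j=0$, and it has probability $\bar\Phi(b/2)\le\alpha-\delta$. In Case 3, $X$ has unit variance, with mean $sb/\sqrt2$ on $\mathcal F_i$ and $-sb/\sqrt2$ on $\mathcal F_j$. The error probability is again at most $\alpha-\delta$. The interval therefore belongs to $\mathcal I_{\alpha,\mathcal F}$.

Now let $f\in\mathcal F_j$. In Case 1 the length is zero. In Case 2 every pair $e$ omits one of any three elements of $S$, so $\|\hat p\|_1\le3\delta$ and $s\ge1-4\delta$. The conditional expected length is then at most $2\bar\Phi(b/2-4\delta b)$. In Case 3 it is at most

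$$2\delta+(s+2\delta)P(\hat d-z'\le X\le z'-\hat d).$$

As $\delta\to0$ this converges, uniformly in $s$ and $\hat p$, to

$$s\{\Phi(z_\alpha-\sqrt2\,bs)-\alpha\}_+\le\frac{\lambda_\alpha}{\sqrt2\,b}.$$

The event $\|\hat p-p\|_1>\delta$ adds at most $2\delta$ to the expected length. This proves (29). $\square$

REMARK 4. The minimax bound $L^*_\alpha(\mathcal F,\mathcal F)\le12\,\omega_+(z_{\alpha/2k},\mathcal F,\mathcal F)$ in Theorem 4 of Cai and Low (2004) can also be made sharp. By (27), the interval of length $(1+6/R)\max_j\xi_j$ with the same right endpoint as $CI$ has coverage $1-o(1)$. After thinning,

$$L^*_\alpha(\mathcal F,\mathcal F)\le(1-\alpha+o(1))\,\omega_+(2\sqrt{\log k},\mathcal F,\mathcal F).$$

In the example above the modulus is at most 2, so (28) shows that the factor $1-\alpha$ cannot be reduced.

**5. Discussion.** Theorems 2 and 4 give the leading constants, and Theorem 3 gives the order of the next term for nested spaces. Some finer questions are left open. The coefficient in Theorem 3 is only located between 2 and $5/2$. The exact prices at fixed $\alpha$ and $k$ are not found, and Theorem 4 does not cover levels which vary with $k$. Finally, the tests of Proposition 3 come from a minimax theorem, and we do not know whether the threshold $\sqrt{2\log km}$ can be reached by a computationally efficient test.
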